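\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\def\F{\mathbb F}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\e{\epsilon}
\def\I{\mathrm{i}}
\def\dist{\mathrm{dist}}
\def\finito{{\hspace*{\fill}\mbox{$\blacksquare$}}\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{Explicit small linear codes with all cosets close to binomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bazzi proved that almost all cosets of a small binary linear code with good dual properties have a nearly binomial weight distribution. He conjectured that no linear code of polynomial size has this property for {\em all} cosets. We disprove the conjecture by an explicit construction whose dimension is nearly optimal at every error level. Given $n$ and $\e$, we construct in deterministic time $n^{O(1)}$ a linear code of length $n$ and dimension $O(\log n+\log\frac1\e\,\log\log n)$ such that the weight distribution of every coset is within $L_1$-distance $\e$ of the binomial distribution. The dimension of any such code is $\Omega(\log\frac n\e)$. In particular, we get error $n^{-\Omega(1/\log\log n)}$ at polynomial size, and error $2^{-\delta n}$ at rate $O(\delta\log\log\frac1\delta)$. These bounds also improve on those given by the published explicit pseudorandom generators, which are nonlinear. The code is a sum of repeated copies of codes with good dual distance and a small code with a Hankel structure. The proof combines Fourier analysis, iterated dimension reduction, and a martingale argument.
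\end{abstract}

\section{Introduction}\label{intro}

Let $B_n(w)=2^{-n}\binom nw$ be the binomial distribution. For a nonempty set $A\subset\F_2^n$, let $\overline{\mu_A}(w)$ be the fraction of elements of $A$ of Hamming weight $w$. How closely $\overline{\mu_Q}$ follows $B_n$ for a linear code $Q$ is a classical question. For codes of high rate it has been studied through the distance properties of the dual code (e.g., \cite{S71,KL95}).

Bazzi \cite{Baz15} considered small codes and their cosets. He showed that if all nonzero weights of $Q^\bot$ lie between $d$ and $n-d$, for a sufficiently large constant $d$, then the average of $\|\overline{\mu_{Q+u}}-B_n\|_1$ over $u\in\F_2^n$ is $n^{-\Omega(d)}$. This applies to codes of polynomial size, and it was extended to nonlinear distributions in \cite{Baz17,DILV24}. The average cannot be replaced by a maximum: extended dual BCH codes satisfy the hypothesis, yet their own weight distribution stays at a constant distance from $B_n$.

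The problem behind \cite{Baz15} was to control all translates. Call a set $Q\subset\F_2^n$ {\em $\e$-binomial} if
\[
\|\overline{\mu_{Q+u}}-B_n\|_1\le\e\qquad\mbox{for every }u\in\F_2^n .
\]
Conjecture 3.3 in \cite{Baz15} says that linearity is an obstruction: for each $t$ there is $\e>0$ such that, for large $n$, no linear code of size at most $n^t$ is $\e$-binomial.

The related work falls into two groups. The first is explicit but nonlinear. Pseudorandom generators for combinatorial shapes and Fourier shapes give $\e$-binomial multisets of size $2^r$, with $r=O(\log n+\log^2\frac1\e)$ in \cite{GMRZ13}, $r=O(\log^{3/2}\frac n\e)$ in \cite{De15}, and
\begin{equation}\label{gkm}
r=O\left(\log\tfrac n\e\,(\log\log\tfrac n\e)^2\right)
\end{equation}
in the work of Gopalan, Kane and Meka \cite{GKM18} (see also \cite{GKM14}). These generators fool all parities, so their outputs span $\F_2^n$ and give no small linear code.

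The second group is linear but nonconstructive. Choosing generators one at a time gives linear codes with good covering and list-decoding properties \cite{Coh83,GHSZ02}. Recently, Doron, Leonov, Mosheiff, Navas, Resch and Ribeiro \cite{DLM26} proved that a random linear code of rate above capacity meets every translate of a given set in about the expected number of points. The same kind of argument shows that counterexamples to the conjecture exist (Section \ref{random}), but it needs exponential time to produce one. Explicit covering codes of polynomial size are known \cite{RS10}; they guarantee a codeword in each ball of a certain radius, but not the right number of codewords.

\subsection{Contribution}

We construct small $\e$-binomial codes which are both linear and explicit. Logarithms are to base $2$.

\begin{theorem}\label{main}
Let $n\ge4$ and $2^{-n}\le\e\le\frac12$. One can compute, deterministically and in time $n^{O(1)}$, a generator matrix of an $\e$-binomial linear code $Q\subset\F_2^n$ with
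\[
\dim Q=O\left(\log n+\log\frac1\e\cdot\log\log\frac{4n}{\log(1/\e)}\right).
\]
In particular, for each constant $c>0$, we have the following explicit linear codes.
\begin{itemize}
\item[a)] {\em (Polynomial size)} Size $n^{O(1)}$, with every coset within $n^{-c/\log\log n}$ of $B_n$.
\item[b)] {\em (Polynomially small error)} Size $n^{O(\log\log n)}$, with every coset within $n^{-c}$ of $B_n$.
\item[c)] {\em (Exponentially small error)} For $\frac{\log n}n\le\delta\le\frac14$, rate $O(\delta\log\log\frac1\delta)$, with every coset within $2^{-\delta n}$ of $B_n$.
\end{itemize}
\end{theorem}

Part (a) disproves the conjecture. Every $\e$-binomial linear code has dimension $\Omega(\log\frac n\e)$ (Lemma \ref{lower}). So the dimension in Theorem \ref{main} is optimal up to a constant factor in (a), and up to a factor $O(\log\log n)$ for every $\e$. It is smaller than (\ref{gkm}), which is the best published bound we know of for polynomially small $\e$, even for nonlinear sets.

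We do not obtain polynomial size and polynomially small error at the same time, which was the goal stated in \cite{Baz15}. Part (b) misses that goal by a factor $\log\log n$ in the dimension. We have not tried to optimize the constants, and they are large.

\subsection{Proof technique}

We compare the characteristic function of the weight on a coset with that of the binomial distribution. Low and high frequencies are handled by different subcodes.

For low frequencies, we arrange the coordinates in a tree of depth $O(\log\log n)$. On each level we place a code with good dual distance, whose bits flip whole subtrees. Summing over siblings, one level at a time, turns the shift $u$ into shorter and shorter real vectors. This iterated dimension reduction goes back to \cite{KMN11,CRSW13,GMRTV12,KM15}, and its analysis by polynomial approximation of a product of cosines is from \cite{GKM14}. Linearity rules out the pseudorandom hashing used in that line of work, so our tree is fixed. We make up for this by carrying along an exceptional part of small $L_1$-norm. This also lets the reduction continue down to dimension $O(\log\frac n\e)$.

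High frequencies are the main difficulty. To kill a frequency $\phi$, one wants many independent signs, each flipping a set of about $1/\phi^2$ coordinates. There are about $\log n$ scales, and giving each its own signs would cost dimension $\log^2 n$. The generators in \cite{GKM14,GKM18} save randomness at this point by using generators for space-bounded computation, which are nonlinear. We instead index the sets by a column $b$ and a scale $s$, and we give the set $(b,s)$ the sign $\tau_{b+s}$. At a given frequency, the sets which are too large may act arbitrarily, but their signs are revealed earlier. The signs of the sets which are too small are revealed later, but those sets have little effect. Thus the columns still receive one fresh sign each, and an additional scale costs only one dimension.

Finally, we discard the atypical part of the distribution before applying Parseval's equality. This part then needs probability only about $\e$, rather than $\e/n^{\Omega(1)}$, which is what makes polynomial size possible.

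\subsection{Paper outline}

Section \ref{results} reduces Theorem \ref{main} to a statement about characteristic functions, and Section \ref{apps} gives applications. Section \ref{prelim} contains preliminaries. The code is defined in Section \ref{constr} and analyzed in Section \ref{proof}. Sections \ref{prg} and \ref{random} compare it with pseudorandom generators and with random codes.

\section{Statement of the main results}\label{results}

Write $[a:b]=\{a,\ldots,b\}$, and let $|x|$ be the weight of $x\in\F_2^n$. Let $\mu_A$ be the uniform distribution on $A$. For a nonnegative measure $\mu$ on $\F_2^n$, define
\[
\overline\mu(w)=\mu\{x:|x|=w\},\qquad \Phi_\mu(\phi)=\sum_x\mu(x)e^{\I\phi S(x)},\qquad S(x)=\sum_j(-1)^{x_j}=n-2|x| .
\]
For the uniform distribution on $\F_2^n$, this characteristic function is $\cos^n\phi$. Our main technical result is the following.

\begin{theorem}[Fourier bounds]\label{tech}
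There are absolute constants $\rho_*$ and $0<c_1\le\frac14$ with the following property. Let $N,L,\ell$ be powers of two such that
\begin{equation}\label{params}
n\le N<2n,\qquad \ell\ge4\log\log N,\qquad L\ge\rho_*\ell,\qquad N\ge2^{25}L .
\end{equation}
One can construct in time $n^{O(1)}$ a linear code $Q\subset\F_2^n$ of dimension $O(L+\log N+\ell\log\log\frac N\ell)$ such that, for every $u\in\F_2^n$:
\begin{itemize}
\item[a)] {\em (Low frequencies)} $|\Phi_{\mu_{Q+u}}(\phi)-\cos^n\phi|\le2^{-\ell/2}$ whenever $\phi^2N\le\ell$.
\item[b)] {\em (High frequencies)} There is a measure $0\le\mu'\le\mu_{Q+u}$ of total mass at least $1-2^{-\ell}$ such that
\[
|\Phi_{\mu'}(\phi)|\le\exp(-c_1\min\{\phi^2N,L\})\qquad\mbox{for all }|\phi|\le\pi/2 .
\]
\end{itemize}
\end{theorem}

\noindent{\bf Proof of Theorem \ref{main} using Theorem \ref{tech}:}
Assume (\ref{params}), fix $u$, and put $\mu=\mu_{Q+u}$ and $D(\phi)=\Phi_{\mu'}(\phi)-\cos^n\phi$. If $\phi^2N\le\ell$, then (a) and the mass bound in (b) give $|D(\phi)|\le2\cdot2^{-\ell/2}$. For all $|\phi|\le\pi/2$ we have $\cos^n\phi\le e^{-\phi^2N/4}$, so (b) gives $|D(\phi)|\le2e^{-c_1\phi^2N}+e^{-c_1L}$. By Parseval's equality,
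\[
\|\overline{\mu'}-B_n\|_2^2=\frac1\pi\int_{-\pi/2}^{\pi/2}|D(\phi)|^2d\phi
=O\left(\frac{\sqrt\ell\,2^{-\ell}+e^{-c_1\ell}}{\sqrt N}+e^{-2c_1L}\right).
\]
There are at most $3\sqrt{\ell N}$ weights $w$ with $|w-n/2|\le\sqrt{\ell n}$. By Hoeffding's inequality, the other weights have binomial probability at most $2e^{-2\ell}$. Since $\overline{\mu'}\le\overline\mu$, the Cauchy--Schwarz inequality gives
\begin{align*}
\|\overline\mu-B_n\|_1&=2\sum_w(B_n(w)-\overline\mu(w))_+\le2\sum_w(B_n(w)-\overline{\mu'}(w))_+\\
&\le4e^{-2\ell}+2(3\sqrt{\ell N})^{1/2}\|\overline{\mu'}-B_n\|_2=O\left(e^{-c_1\ell/4}+\sqrt Ne^{-c_1L}\right).
\end{align*}

Let $A$ be a large absolute constant. Round $A(\log\frac1\e+\log\log N)$ up to a power of two $\ell$, and then round $A(\ell+\log N)$ up to a power of two $L$. If $N<2^{25}L$, take $Q=\F_2^n$, whose dimension is then $O(\log\frac n\e)$. Otherwise (\ref{params}) holds and the bound above is at most $\e$. The dimension is as claimed, since $(\log\log N)^2=O(\log n)$. Parts (a)--(c) follow by substituting for $\e$.
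\finito

\begin{lemma}[Lower bound]\label{lower}
If $2^{-n}\le\e\le\frac12$, every $\e$-binomial linear code has dimension $\Omega(\log\frac n\e)$.
\end{lemma}
{\bf Proof:} If $Q\ne\F_2^n$, the weight $0$ gives $\e\ge2(|Q|^{-1}-2^{-n})\ge|Q|^{-1}$. Hence $|Q|\ge1/\e$ in all cases. Also, at most $|Q|$ weights occur in $Q$, and each has binomial probability $O(n^{-1/2})$. Hence $|Q|=\Omega(\sqrt n)$.
\finito

\section{Applications}\label{apps}

\subsection{Relative error on spheres and balls}

\begin{corollary}\label{balls}
Let $\sqrt{(\log n)/n}\le\eta\le\frac14$. There is an explicit linear code $Q\subset\F_2^n$ of rate $O(\eta^2\log\log\frac1\eta)$ such that, for every $u\in\F_2^n$ and every $w$ with $|w-n/2|\le\eta n$,
\[
\overline{\mu_{Q+u}}(w)=(1\pm2^{-\eta^2n})\,B_n(w).
\]
Likewise, every Hamming ball of radius at least $(\frac12-\eta)n+1$ contains its proportional share of $Q$, up to a factor $1\pm2^{-\eta^2n}$.
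\end{corollary}
{\bf Proof:} The binary entropy function satisfies $1-H(\frac12-x)\le4x^2$. So, for these $w$, we have $B_n(w)\ge2^{-4\eta^2n}/(n+1)\ge2^{-6\eta^2n}$. Each of the balls contains one of these spheres. Apply Theorem \ref{main} with $\e=2^{-7\eta^2n}$.
\finito

The sphere-covering bound forces rate $\Omega(\eta^2)$ even if each ball is only required to contain a codeword. Thus Corollary \ref{balls} is an explicit counterpart of the theorem on Hamming balls in \cite{DLM26}, at the cost of a factor $O(\log\log\frac1\eta)$ in the rate.

\subsection{Adding a small code}

Let $Q$ be the code of Theorem \ref{main} and let $C\subset\F_2^n$ be any linear code. Each coset of $C+Q$ is a disjoint union of cosets of $Q$, so $C+Q$ is $\e$-binomial. Its dual is contained in $C^\bot$, so it keeps the dual distance properties of $C$. For example, adding $O(\log n)$ explicit generators to an extended dual BCH code removes the constant error floor found in \cite{Baz15}, on all cosets at once. The generators do not depend on $C$.

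\section{Preliminaries}\label{prelim}

We identify a word $x\in\F_2^m$ with the sign vector $\sigma=((-1)^{x_j})_j$. A linear code has dual distance greater than $k$ if and only if a uniformly random codeword is $k$-wise independent \cite{MS77}. In that case every polynomial in $\sigma$ of degree at most $k$ has the same expectation on the code as on $\{-1,1\}^m$. We write $E_U$ for the latter expectation.

\begin{lemma}[cf.\ \cite{CL21}, Theorem 3.6]\label{ag}
For $1\le k\le m$, one can construct in time $m^{O(1)}$ a binary linear code of length $m$, dual distance greater than $k$, and dimension $O(k\log\frac{2m}k)$.
\end{lemma}
Appendix \ref{appA} derives this form of the statement from algebraic-geometry codes. For Parts (a) and (b) of Theorem \ref{main}, dual BCH codes suffice; see the end of Section \ref{constr}.

{\bf Moments.} Let $p\ge2$. Khintchine's inequality says that $\|\sum_jf_j\sigma_j\|_p=O_p(\|f\|_2)$ for uniform signs, and also $E_U(\sum_jf_j\sigma_j)^4\le3\|f\|_2^4$. The Marcinkiewicz--Zygmund inequality says that $\|\sum_{b=1}^q\xi_b\|_p=O_p(\sqrt q\max_b\|\xi_b\|_p)$ for independent random variables $\xi_b$ of mean zero.

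{\bf Cosines.} For real $z$ and complex $w,\zeta$, we have
\begin{align}
|\cos z|&\le\exp(-\dist(z,\pi\Z)^2/2),\label{cos1}\\
|\cos(w+\zeta)|&\le e^{|\zeta|}\cosh|w|,\label{cos2}\\
|\cos(w+\zeta)|&\le\exp\left(-\mathrm{Re}(w^2)/2+|w|^4+|\zeta|\right)\qquad\mbox{if }|w|\le\tfrac12.\label{cos3}
\end{align}
The first two are standard. For (\ref{cos3}), write $\cos(w+\zeta)=\cos w\,(\cos\zeta-\tan w\sin\zeta)$, and use $|\tan w|\le1$ and $|\ln\cos w+w^2/2|\le|w|^4$.

\section{The construction}\label{constr}

Assume (\ref{params}). The constant $\rho_*$ is chosen large enough for the finitely many inequalities below which require it. We index the $n$ coordinates by a fixed set $\Omega\subset[0:N-1]$ which contains all multiples of $4$. Codes defined on $[0:N-1]$ are restricted to $\Omega$.

{\bf The tree.} Let $\lfloor x\rfloor_2$ be the largest power of two not exceeding $x$. Define
\[
m_0=L,\qquad\rho_i=m_i/\ell,\qquad m_i=\min\{N,\ m_{i-1}\lfloor\rho_{i-1}^{1/100}\rfloor_2\},
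\]
stopping at the first index $I$ with $m_I=N$. Also put $m_{-1}=m_0/\lfloor\rho_0^{1/100}\rfloor_2$. For $-1\le i\le I$, the {\em nodes of level $i$} are the $m_i$ consecutive intervals of equal length which partition $[0:N-1]$. A node $b$ of level $i-1$ has $\beta_i=m_i/m_{i-1}$ children, and $j\in b$ will mean that $j$ is one of them. The $L$ nodes of level $0$ are called {\em columns}, and we number them $1,\ldots,L$.

Let $1\le i\le I$. Since $\rho_0\ge\rho_*$ is large,
\begin{equation}\label{branch}
\beta_i\le\rho_{i-1}^{1/100},\qquad\rho_{i-1}^{1/200}\le\beta_{i-1}\le\rho_{i-1}^{1/100}.
\end{equation}
In particular, $\log\rho_i$ grows geometrically for $i<I$. Hence $I=O(\log\log\frac N\ell)$ and $\sum_i\log\rho_i=O(\log N)$. Also $I\le\log N\le2^{\ell/4}$.

{\bf The level codes.} For $1\le i\le I$, let
\[
t_i=\left\lceil\frac{24\ell}{\log\rho_{i-1}}\right\rceil\le\ell,\qquad k_i=16000\,t_i\le m_i .
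\]
Let $C_i$ be the code of Lemma \ref{ag} with length $m_i$ and dual distance greater than $k_i$. Let $C_0=\F_2^L$. A word of $C_i$ assigns a bit to each node of level $i$. Repeating that bit on all coordinates of the node gives a code $\widetilde C_i\subset\F_2^\Omega$.

{\bf The Hankel code.} Let $J\ge1$ be the largest integer with $2^{24J+1}\le N/L$. For each {\em scale} $s\in[1:J]$, let
\[
\Lambda_s=\{j\in[0:N-1]:\ j\equiv2^{24s}\ (\mathrm{mod}\ 2^{24s+1})\}.
\]
These are disjoint subsets of $\Omega$. Let $A_{b,s}$ be the part of $\Lambda_s$ in column $b$. Its size is $M_s=N/(2^{24s+1}L)$, so $M_{s+1}=2^{-24}M_s$ and $1\le M_J<2^{24}$. Let $T$ be spanned by the indicator vectors of the sets
\[
\bigcup_{b+s=r}A_{b,s},\qquad r\in[2:L+J].
\]
Thus a random word of $T$ puts the sign $\tau_{b+s}$ on $A_{b,s}$, where the $\tau_r$ are independent uniform signs.

{\bf The code.} Let $V$ be spanned by $L$ unit vectors at coordinates of $\Omega$ which are not multiples of $4$. There are $n-N/4\ge L$ such coordinates. We set
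\[
Q=\widetilde C_0+\widetilde C_1+\cdots+\widetilde C_I+T+V .
\]

For $i\ge1$ we have $2m_i/k_i\le\rho_{i-1}^2$, so $\dim C_i=O(t_i\log\rho_{i-1})=O(\ell+\log\rho_{i-1})$. The codes $C_0$, $T$ and $V$ contribute at most $3L+J$. Hence $\dim Q=O(L+\log N+\ell\log\log\frac N\ell)$, and a generator matrix is computable in time $n^{O(1)}$.

If dual BCH codes are used for the $C_i$, then $\dim C_i=O(k_i\log m_i)$. This adds $O(\ell\log\ell+I\log\ell)$ to the total, which does not change the bound when $\ell=O(\log n)$.

\section{Proof of Theorem \ref{tech}}\label{proof}

We sample a uniform word of $Q$ as the sum of independent uniform words of its summands. Let $\sigma^{(i)}$ be the sign vector drawn from $C_i$.

For $1\le i\le I$ and $\sigma\in\{-1,1\}^{m_i}$, define $P_\sigma:\R^{m_i}\to\R^{m_{i-1}}$ by
\[
(P_\sigma a)_b=\sum_{j\in b}\sigma_ja_j .
\]
This map does not increase the $L_1$-norm. Given $a^{(I)}\in\R^N$, define $a^{(i-1)}=P_{\sigma^{(i)}}a^{(i)}$ for $i=I,\ldots,1$. Then $a^{(0)}_b$ is the sum of the entries of $a^{(I)}$ in column $b$, after the signs from $\widetilde C_1,\ldots,\widetilde C_I$ have been applied. Note that $\sigma^{(i)}$ is independent of $a^{(i)}$.

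Section \ref{regS} shows that these vectors stay well spread. Sections \ref{lowS} and \ref{highS} deduce Parts (a) and (b).

\subsection{Regular vectors}\label{regS}

Put $\delta_i=\rho_{i-1}^{-1/800}$ for $1\le i\le I$, and $\delta_0=2\delta_1$. By (\ref{branch}) and the choice of $\rho_*$,
\begin{equation}\label{deltas}
2\delta_i\le\delta_{i-1}\quad(1\le i\le I),\qquad\delta_0\le10^{-4}.
\end{equation}

\begin{definition}
Let $0\le i\le I$. A decomposition $a=f+h$ in $\R^{m_i}$ is {\em regular} if
\[
\sum_{j\in b}f_j^2\le\frac{1+\delta_i}{m_{i-1}}\ \mbox{ for each node $b$ of level $i-1$},\qquad\mbox{and}\qquad\|h\|_1\le\delta_i\sqrt\ell .
\]
A vector is {\em regular} if it has a regular decomposition.
\end{definition}

In the next two lemmas we fix $1\le i\le I$ and a regular decomposition $a=f+h$ in $\R^{m_i}$. We abbreviate
\[
\rho=\rho_{i-1},\quad m=m_{i-1}=\rho\ell,\quad\beta=\beta_i,\quad\beta'=\beta_{i-1},\quad\delta=\delta_i,\quad t=t_i .
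\]
Let $Y=P_\sigma f$ and $v_b=\sum_{j\in b}f_j^2$. By regularity and the Cauchy--Schwarz inequality, for every $\sigma$,
\begin{equation}\label{crude}
v_b\le2/m,\qquad\|f\|_2^2\le2,\qquad Y_b^2\le2\beta/m .
\end{equation}

\begin{lemma}[One level]\label{step}
Let $\sigma$ be $k_i$-wise independent. With probability at least $1-2^{-48\ell}$, both of the following hold.
\begin{itemize}
\item[a)] $\left|\,\|Y\|_2^2-\|f\|_2^2\,\right|\le2\delta$.
\item[b)] $P_\sigma a$ has a regular decomposition $f'+h'$ with $\|f'\|_2^2\ge\|f\|_2^2-2\delta$ and $\|f'\|_4^4\le13/m$.
\end{itemize}
\end{lemma}
{\bf Proof:} For each node $\nu$ of level $i-2$, define
\[
X_\nu=\frac m{\delta\beta'}\sum_{b\in\nu}(Y_b^2-v_b),\qquad X'_\nu=\frac{m^2}{\delta\beta'}\sum_{b\in\nu}(Y_b^4-E_UY_b^4).
\]
Call $\nu$ {\em bad} if $|X_\nu|>1$ or $|X'_\nu|>1$. Let $p=4000$. For uniform $\sigma$, the $Y_b$ are independent, and each fixed moment of $\sqrt m\,Y_b$ is bounded by Khintchine's inequality. By (\ref{branch}), $\delta\sqrt{\beta'}\ge\rho^{1/800}$. So the Marcinkiewicz--Zygmund inequality gives
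\[
E_U\left(X_\nu^p+{X'_\nu}^p\right)=O\left((\delta\sqrt{\beta'})^{-p}\right)=O(\rho^{-5}),
\]
which is at most $\rho^{-4}$ by the choice of $\rho_*$.

The product of $X_\nu^p+{X'_\nu}^p$ over $t$ distinct nodes is a nonnegative polynomial of degree at most $4pt=k_i$, and its factors depend on disjoint sets of signs. Hence $t$ given nodes are all bad with probability at most $\rho^{-4t}$. Since $em/t\le\rho^2$, the probability that at least $t$ nodes are bad is at most
\[
\binom mt\rho^{-4t}\le\rho^{-2t}\le2^{-48\ell}.
\]

Suppose that fewer than $t\le\ell$ nodes are bad, and let $\cal B$ be the set of their children. Then $|{\cal B}|\le\ell\beta'$. By (\ref{branch}) and (\ref{crude}),
\begin{equation}\label{badpart}
\sum_{b\in\cal B}(Y_b^2+v_b)\le\frac{4\beta\beta'}\rho\le\delta,\qquad
\sum_{b\in\cal B}|Y_b|\le\beta'\sqrt{\frac{2\beta}\rho}\,\sqrt\ell\le\delta\sqrt\ell .
\end{equation}
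There are $m/\beta'$ nodes of level $i-2$. Summing over those which are not bad gives
\begin{equation}\label{goodpart}
\Big|\sum_{b\notin\cal B}(Y_b^2-v_b)\Big|\le\delta .
\end{equation}
Together with (\ref{badpart}), this proves (a).

Let $f'$ be $Y$ with the entries in $\cal B$ set to zero, and let $h'=P_\sigma h+(Y-f')$. By (\ref{badpart}), $\|h'\|_1\le2\delta\sqrt\ell$. For every node $\nu$ of level $i-2$, bad or not,
\[
\sum_{b\in\nu}{f'_b}^2\le\frac{(1+2\delta)\beta'}m=\frac{1+2\delta}{m_{i-2}},\qquad\sum_{b\in\nu}{f'_b}^4\le\frac{(12+\delta)\beta'}{m^2},
\]
where we used $E_UY_b^4\le3v_b^2\le12/m^2$. So the decomposition is regular by (\ref{deltas}), and $\|f'\|_4^4\le13/m$. The lower bound on $\|f'\|_2^2$ follows from (\ref{badpart}) and (\ref{goodpart}).
\finito

\subsection{Low frequencies}\label{lowS}

Fix a real number $y$ with $y^2\le\ell$. For a real vector $a$, let $\Pi(a)=\prod_j\cos(ya_j)$.

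\begin{lemma}[Polynomial approximation]\label{approx}
If $a\in\R^{m_i}$ is regular and $\sigma$ is $k_i$-wise independent, then
\[
|E\,\Pi(P_\sigma a)-\Pi(a)|\le2^{-\ell}.
\]
\end{lemma}
{\bf Proof:} For uniform signs, $E_U\Pi(P_\sigma a)=\Pi(a)$ exactly. Let $Z=P_\sigma h$, so that $\|Z\|_1\le\delta\sqrt\ell$. Consider the entire function
\[
g_\sigma(\lambda)=e^{\lambda^2y^2\|f\|_2^2/2}\prod_b\cos(\lambda y(Y_b+Z_b))=\sum_{j\ge0}\gamma_j(\sigma)\lambda^j .
\]
Each $\gamma_j$ is a polynomial in $\sigma$ of degree at most $j$. Also $g_\sigma(1)=e^{y^2\|f\|_2^2/2}\,\Pi(P_\sigma a)$, where the first factor does not depend on $\sigma$ and lies in $[1,e^\ell]$. Let $d=1600t$ and $q(\sigma)=\sum_{j\le d}\gamma_j(\sigma)$. We show that $q(\sigma)$ approximates $g_\sigma(1)$.

{\em Typical signs.} Suppose that Part (a) of Lemma \ref{step} holds. Let $R=\delta^{-1/2}=\rho^{1/1600}\ge2$ and $|\lambda|=R$. By (\ref{crude}), $|\lambda yY_b|\le\sqrt{2\beta/(\delta\rho)}\le\frac12$. So (\ref{cos3}) applies and gives
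\begin{align*}
\ln|g_\sigma(\lambda)|&\le\frac{R^2\ell}2\left|\,\|Y\|_2^2-\|f\|_2^2\,\right|+R^4\ell^2\sum_bY_b^4+R\sqrt\ell\,\|Z\|_1\\
&\le\ell+\frac{4\beta^2}{\delta^2\rho}\,\ell+\sqrt\delta\,\ell\ \le\ 3\ell .
\end{align*}
By Cauchy's estimate, $|\gamma_j(\sigma)|\le e^{3\ell}R^{-j}$. Therefore
\begin{equation}\label{tail}
|g_\sigma(1)-q(\sigma)|\le e^{3\ell}R^{-d}=e^{3\ell}\rho^{-t}\le e^{3\ell}2^{-24\ell}.
\end{equation}

{\em Atypical signs.} Here we need a bound on $Eq^2$. Since $2d\le k_i$, we may compute it for uniform signs. If $|\lambda|=2$, then (\ref{cos2}) gives
\[
|g_\sigma(\lambda)|\le e^{4\ell}e^{2\delta\ell}\prod_b\cosh(2\sqrt\ell\,Y_b).
\]
The factors are independent, and $E_U\cosh^2(2\sqrt\ell\,Y_b)\le E_U\cosh(4\sqrt\ell\,Y_b)\le e^{8\ell v_b}$. Since $\sum_bv_b\le2$, we get $(E_U|g_\sigma(\lambda)|^2)^{1/2}\le e^{13\ell}$. By Cauchy's formula on the circle $|\lambda|=2$ and Minkowski's inequality, $(E_U\gamma_j^2)^{1/2}\le2^{-j}e^{13\ell}$. Hence $(Eq^2)^{1/2}\le2e^{13\ell}$.

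Part (a) of Lemma \ref{step} fails with probability at most $2^{-48\ell}$, and $|g_\sigma(1)|\le e^\ell$ always. We use (\ref{tail}) on the typical event and the Cauchy--Schwarz inequality on its complement:
\[
E|g_\sigma(1)-q(\sigma)|\le(e^{3\ell}+e^\ell+2e^{13\ell})\,2^{-24\ell}\le2^{-\ell-1}.
\]
This holds for the given distribution of $\sigma$ and also for the uniform one. Since $Eq=E_Uq$, it follows that $|Eg_\sigma(1)-E_Ug_\sigma(1)|\le2^{-\ell}$. Dividing by $e^{y^2\|f\|_2^2/2}\ge1$ proves the lemma.
\finito

\noindent{\bf Proof of Part (a) of Theorem \ref{tech}:}
Condition on the words from $T$ and $V$, and absorb them into $u$. Let $a^{(I)}_j=(-1)^{u_j}/\sqrt N$ for $j\in\Omega$, and let $a^{(I)}_j=0$ otherwise. This vector is regular, with $h=0$. For the sampled codeword $x$,
\[
S(x+u)=\sqrt N\sum_b\sigma^{(0)}_ba^{(0)}_b .
\]
Take $y=\phi\sqrt N$. Averaging over the independent signs $\sigma^{(0)}_b$ gives $Ee^{\I\phi S(x+u)}=E\,\Pi(a^{(0)})$. On the other hand, $\Pi(a^{(I)})=\cos^n\phi$.

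By Lemma \ref{step}, each $a^{(i)}$ is regular except with probability $I2^{-48\ell}$. So Lemma \ref{approx} gives
\[
|E\,\Pi(a^{(i-1)})-E\,\Pi(a^{(i)})|\le2^{-\ell}+2I2^{-48\ell}.
\]
Sum over $1\le i\le I$. Since $I\le2^{\ell/4}$ and $\ell\ge8$, the total is at most $2^{-\ell/2}$.
\finito

\subsection{High frequencies}\label{highS}

Let $z$ be the sum of $u$ and the words drawn from $\widetilde C_1,\ldots,\widetilde C_I$. For each column $b$ and scale $s$, put
\[
\alpha_{b,s}=\sum_{j\in A_{b,s}}(-1)^{z_j}.
\]
Call $z$ {\em typical} if, for every $s\in[1:J]$:
\begin{itemize}
\item[i)] at least $L/60$ columns $b$ have $|\alpha_{b,s}|\ge\frac14\sqrt{M_s}$;
\item[ii)] $\sum_b|\alpha_{b,s}|\le2L\sqrt{M_s}$.
\end{itemize}

\begin{lemma}\label{typical}
The vector $z$ is typical with probability at least $1-2^{-\ell}$.
\end{lemma}
{\bf Proof:} Fix $s$, and let $n_s=|\Lambda_s|=LM_s$. Let $a^{(I)}_j=(-1)^{u_j}/\sqrt{n_s}$ on $\Lambda_s$, and let $a^{(I)}_j=0$ elsewhere. Then $\alpha_{b,s}=\sqrt{n_s}\,a^{(0)}_b$.

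Choose $i\in[1:I]$ with $m_{i-1}\le n_s\le m_i$. The set $\Lambda_s$ is an arithmetic progression of difference $N/n_s$. So each node of level $i$ contains at most one of its points, and each node of level $i-1$ contains exactly $n_s/m_{i-1}$. Thus, whatever the signs on the deeper levels, $a^{(i)}$ has norm $1$ and is regular with $h=0$.

Apply Lemma \ref{step} to the levels $i,i-1,\ldots,1$. By (\ref{deltas}), the total loss of squared norm is at most $4\delta_1\le\frac14$. So, except with probability $I2^{-48\ell}$, we can write $\alpha_{b,s}=\sqrt{M_s}\,(\tilde f_b+\tilde h_b)$, where $\tilde f=\sqrt Lf$ and $\tilde h=\sqrt Lh$ come from a regular decomposition of $a^{(0)}$ and satisfy
\[
\frac34\le\frac1L\sum_b\tilde f_b^2\le2,\qquad\frac1L\sum_b\tilde f_b^4\le13,\qquad\frac1L\sum_b|\tilde h_b|\le\delta_0 .
\]
Condition (ii) follows, since $\sqrt2+\delta_0\le2$. Let $\kappa$ be the fraction of columns with $|\tilde f_b|\ge\frac12$. By the Cauchy--Schwarz inequality, $\frac34\le\frac14+\sqrt{13\kappa}$, so $\kappa\ge\frac1{52}$. At most a $4\delta_0$ fraction of the columns have $|\tilde h_b|>\frac14$. Since $\frac1{52}-4\delta_0\ge\frac1{60}$, condition (i) follows.

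Finally, take a union bound over the $J\le\log N\le2^{\ell/4}$ scales.
\finito

\begin{lemma}[Hankel signs]\label{hankel}
Fix a typical $z$ and the word from $V$. Let $s$ be a scale such that $\xi=|\phi|\sqrt{M_s}\le\frac1{500}$. Then, over the words from $\widetilde C_0$ and $T$,
\[
|Ee^{\I\phi S(x+u)}|\le\exp(-\xi^2L/10^5).
\]
\end{lemma}
{\bf Proof:} We have $S(x+u)=\sum_b\sigma^{(0)}_bS_b$, where
\[
S_b=\alpha_{b,0}+\sum_{s'=1}^J\tau_{b+s'}\,\alpha_{b,s'} .
\]
Here $\alpha_{b,0}$ is the fixed contribution of the coordinates of column $b$ outside all the $\Lambda_{s'}$. Averaging over $\sigma^{(0)}$ shows that it is enough to bound $E_\tau\prod_b|\cos(\phi S_b)|$.

Call a column $b$ {\em useful} if
\[
\tfrac14\sqrt{M_s}\le|\alpha_{b,s}|\le360\sqrt{M_s}\qquad\mbox{and}\qquad\sum_{s'>s}|\alpha_{b,s'}|\le\tfrac18\sqrt{M_s}.
\]
By (ii), at most $L/180$ columns have $|\alpha_{b,s}|>360\sqrt{M_s}$. By (ii) again,
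\[
\sum_b\sum_{s'>s}|\alpha_{b,s'}|\le2L\sum_{s'>s}\sqrt{M_{s'}}\le\frac{2L\sqrt{M_s}}{4095}.
\]
So at most $16L/4095\le L/180$ columns violate the last condition. By (i), at least $L/180$ columns are useful.

For a useful column, let $S'_b=\alpha_{b,0}+\sum_{s'=1}^s\tau_{b+s'}\alpha_{b,s'}$, and define
\[
G_b=\left\{\begin{array}{ll}e^{-\xi^2/128}&\mbox{if }\dist(\phi S'_b,\pi\Z)\ge\xi/4,\\1&\mbox{otherwise.}\end{array}\right.
\]
Since $|\phi S_b-\phi S'_b|\le\xi/8$, inequality (\ref{cos1}) gives $|\cos(\phi S_b)|\le G_b$.

The variable $G_b$ depends only on the signs $\tau_r$ with $r\le b+s$. Fix those with $r<b+s$. The two possible values of $\phi S'_b$ then differ by $2|\phi\alpha_{b,s}|$, which lies in $[\xi/2,720\xi]\subset[\xi/2,\pi/2]$. So at least one of the two values is at distance at least $\xi/4$ from $\pi\Z$. Hence
\[
E\left[G_b\mid\tau_r,\ r<b+s\right]\le\tfrac12\left(1+e^{-\xi^2/128}\right)\le e^{-\xi^2/512}.
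\]
For useful columns $b'<b$, the variable $G_{b'}$ is determined by the signs on which we have just conditioned. Integrating the useful columns in decreasing order of $b$, we obtain
\[
E_\tau\prod_b|\cos(\phi S_b)|\le E_\tau\prod_{b\ \mathrm{useful}}G_b\le\exp\left(-\frac{\xi^2L}{512\cdot180}\right).
\]
\finito

\noindent{\bf Proof of Part (b) of Theorem \ref{tech}:}
Let $\mu'(x')$ be the probability that $x+u=x'$ and $z$ is typical. Then $0\le\mu'\le\mu_{Q+u}$, and $\mu'$ has mass at least $1-2^{-\ell}$ by Lemma \ref{typical}. The vector $z$ is independent of the words from $\widetilde C_0$, $T$ and $V$. So it is enough to bound $|Ee^{\I\phi S(x+u)}|$ for each fixed typical $z$.

\medskip\noindent{\bf Case 1:} $2^{-21}\le|\phi|\le\pi/2$. Averaging over $V$ alone gives the bound $|\cos\phi|^L\le\exp(-2^{-43}L)$.

\medskip\noindent{\bf Case 2:} $|\phi|<2^{-21}$. Since $M_J<2^{24}$, we have $|\phi|\sqrt{M_J}\le\frac1{500}$. Apply Lemma \ref{hankel} to the least $s$ with $\xi=|\phi|\sqrt{M_s}\le\frac1{500}$. If $s=1$, then $\xi^2L=2^{-25}\phi^2N$. If $s>1$, then $\xi>2^{-12}/500>2^{-21}$, so $\xi^2L\ge2^{-42}L$.

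\medskip\noindent In both cases the claim holds with $c_1=2^{-60}$.
\finito

\section{Comparison with pseudorandom generators}\label{prg}

A set is $\e$-binomial exactly when it fools every function $F(|x+u|)$, with $F:[0:n]\to[-1,1]$, to within $\e$. The generators of \cite{GMRZ13,De15,GKM18} fool a larger class, which includes functions of the weight on any subset of the coordinates. The stronger notion of pseudobinomiality in \cite{Baz14} also asks for this.

No proper linear code has the stronger property. On the support of a nonzero dual codeword, every codeword has even weight. Theorem \ref{main} shows that linearity costs little once the weight is taken over all coordinates, as in \cite{Baz15}. The proof uses this in two places. The initial vector has entries of equal magnitude, so a fixed tree divides its norm evenly. Moreover, every set $A_{b,s}$ contributes to the weight, so all scales are available.

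The remaining $\log\log$ factor comes from the $I$ level codes, each of which needs dimension about $\ell$ to fail with probability $2^{-\ell}$. The codes $C_0$, $T$ and $V$ already have total dimension $O(\log\frac n\e)$. We leave open whether the level codes can share their generators.

\section{Comparison with random codes}\label{random}

The following nonconstructive bound shows that Lemma \ref{lower} is tight up to a constant factor. It uses the potential method of \cite{Coh83,GHSZ02}; see \cite{DLM26} for the history of the method and for high-probability results. We include it as a benchmark and do not claim it as new.

\begin{lemma}\label{exist}
If $2^k\ge n$, there is a linear code of dimension at most $k$ which is $\e$-binomial with $\e=3(n+1)\sqrt{n/2^k}$.
\end{lemma}
{\bf Proof:} Let $\lambda=\sqrt{n/2^k}\le1$. Let $f$ range over the $2(n+1)$ functions $x\mapsto\pm(1_{|x|=w}-B_n(w))$. Given vectors $g_1,\ldots,g_j\in\F_2^n$, define, with $u$ uniform,
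\[
F_{f,j}(u)=\sum_{c\in\F_2^j}f\Big(u+\sum_rc_rg_r\Big),\qquad\Psi_{f,j}=E_ue^{\lambda F_{f,j}(u)},\qquad\psi_j=\sum_f(\Psi_{f,j}-1).
\]
Each $f$ has mean zero, so $\Psi_{f,j}\ge1$. Using $e^x\le1+x+x^2$ for $|x|\le1$, we get $\psi_0\le2\lambda^2$.

If $g_{j+1}$ is uniform, then $u$ and $u+g_{j+1}$ are independent, so the mean of $\Psi_{f,j+1}$ is $\Psi_{f,j}^2$. Hence some choice of $g_{j+1}$ gives $1+\psi_{j+1}\le(1+\psi_j)^2$. After $k$ steps, for all $f$ and $u$,
\[
2^{-n}e^{\lambda F_{f,k}(u)}\le1+\psi_k\le e^{2^{k+1}\lambda^2},
\]
and so $2^{-k}F_{f,k}(u)\le3\lambda$. Thus the span $Q$ of $g_1,\ldots,g_k$ satisfies $\|\overline{\mu_{Q+u}}-B_n\|_\infty\le3\lambda$ for every $u$.
\finito

Each step of this proof evaluates an average over all $2^n$ shifts. Theorem \ref{main} runs in polynomial time. It matches the dimension in Lemma \ref{exist} up to a constant factor when $\e\ge n^{-O(1/\log\log n)}$, and up to a factor $O(\log\log n)$ for every $\e$.

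\appendix
\section{Proof of Lemma \ref{ag}}\label{appA}

We use the following facts about the Garcia--Stichtenoth tower \cite{GS96}. Let $r$ be a power of two. Define
\[
K_1=\F_{r^2}(x_1),\qquad K_h=K_{h-1}(x_h),\qquad x_h^r+x_h=\frac{x_{h-1}^r}{x_{h-1}^{r-1}+1}.
\]
The extension $K_h/K_{h-1}$ is Galois of degree $r$, and its group consists of the translations $x_h\mapsto x_h+c$ with $c\in\F_r$. The genus of $K_h$ is less than $r^h$. The pole of $x_1$ is totally ramified; let $P$ be the place above it. The places $x_1=\alpha$ with $\alpha\in\F_{r^2}\setminus\F_r$ split completely, and they give $r^h(r-1)$ rational places. For $a<r^h(r-1)$, a generator matrix of the code obtained by evaluating ${\cal L}(aP)$ at these places is computable in time polynomial in their number \cite{SAKSD01}.

Let $r\ge8$ be the least power of two with $r-1\ge m/k$, and let $G$ be the least power of two with $G\ge k$. We first construct a $k$-wise independent linear code over $\F_{r^2}$ of length $m$ and dimension $O(k)$. If $G\le r$, then $m<r^2$, and a Reed--Solomon code of dimension $k$ works.

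Otherwise choose $h\ge2$ with $r^{h-1}<G\le r^h$. Let $\Gamma$ be a subgroup of $\mathrm{Gal}(K_h/K_{h-1})$ of order $r^h/G$, let $K$ be its fixed field, and let $P'$ be the place of $K$ below $P$. By the Hurwitz formula, $K$ has genus at most $G$. The $\Gamma$-orbits of the split places give $G(r-1)\ge m$ rational places of $K$.

The space ${\cal L}(3GP')$ has dimension at most $3G+1$. Since $3G-k\ge2G$, the Riemann--Roch theorem shows that its evaluation map at any $k$ of these places is onto. This space consists of the $\Gamma$-invariant elements of ${\cal L}(3r^hP)$, and evaluation is injective on ${\cal L}(3r^hP)$ because $3r^h<r^h(r-1)$. So its evaluation code is the subcode of words which are constant on $\Gamma$-orbits, and it can be found by linear algebra in time $m^{O(1)}$. Keep one coordinate from each of $m$ orbits.

Finally, apply the trace $\F_{r^2}\to\F_2$ to each coordinate. The result is a $k$-wise independent binary linear code of dimension $O(k\log r)=O(k\log\frac{2m}k)$.
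\finito

\begin{thebibliography}{99}

\bibitem{Baz14} L. Bazzi. Entropy of weight distributions of small-bias spaces and pseudobinomiality. ECCC Report TR14-112, 2014.

\bibitem{Baz15} L. Bazzi. Weight distribution of cosets of small codes with good dual properties. {\em IEEE Trans. Inform. Theory} 61, 2015. Corrected version: arXiv:1408.5681.

\bibitem{Baz17} L. Bazzi. On the covering radius of small codes versus dual distance. arXiv:1707.06628, 2017.

\bibitem{CRSW13} L. E. Celis, O. Reingold, G. Segev, and U. Wieder. Balls and bins: smaller hash families and faster evaluation. {\em SIAM J. Comput.} 42, 2013.

\bibitem{CL21} K. Cheng and X. Li. Efficient document exchange and error correcting codes with asymmetric information. In {\em Proc. SODA}, 2021. arXiv:2007.00870.

\bibitem{Coh83} G. D. Cohen. A nonconstructive upper bound on covering radius. {\em IEEE Trans. Inform. Theory} 29, 1983.

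\bibitem{De15} A. De. Beyond the central limit theorem: asymptotic expansions and pseudorandomness for combinatorial sums. In {\em Proc. FOCS}, 2015.

\bibitem{DILV24} H. Derksen, P. Ivanov, C. H. Lee, and E. Viola. Pseudorandomness, symmetry, smoothing: I. arXiv:2405.13143, 2024.

\bibitem{DLM26} D. Doron, T. Leonov, J. Mosheiff, H. Navas, N. Resch, and J. Ribeiro. Discrepancy for random linear codes. arXiv:2606.24471, 2026.

\bibitem{GS96} A. Garcia and H. Stichtenoth. On the asymptotic behaviour of some towers of function fields over finite fields. {\em J. Number Theory} 61, 1996.

\bibitem{GKM14} P. Gopalan, D. M. Kane, and R. Meka. Pseudorandomness for concentration bounds and signed majorities. arXiv:1411.4584, 2014.

\bibitem{GKM18} P. Gopalan, D. M. Kane, and R. Meka. Pseudorandomness via the discrete Fourier transform. {\em SIAM J. Comput.} 47, 2018. arXiv:1506.04350.

\bibitem{GMRTV12} P. Gopalan, R. Meka, O. Reingold, L. Trevisan, and S. Vadhan. Better pseudorandom generators from milder pseudorandom restrictions. In {\em Proc. FOCS}, 2012.

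\bibitem{GMRZ13} P. Gopalan, R. Meka, O. Reingold, and D. Zuckerman. Pseudorandom generators for combinatorial shapes. {\em SIAM J. Comput.} 42, 2013.

\bibitem{GHSZ02} V. Guruswami, J. H{\aa}stad, M. Sudan, and D. Zuckerman. Combinatorial bounds for list decoding. {\em IEEE Trans. Inform. Theory} 48, 2002.

\bibitem{KMN11} D. M. Kane, R. Meka, and J. Nelson. Almost optimal explicit Johnson--Lindenstrauss families. In {\em Proc. RANDOM}, 2011.

\bibitem{KM15} P. Kothari and R. Meka. Almost optimal pseudorandom generators for spherical caps. In {\em Proc. STOC}, 2015.

\bibitem{KL95} I. Krasikov and S. Litsyn. On spectra of BCH codes. {\em IEEE Trans. Inform. Theory} 41, 1995.

\bibitem{MS77} F. J. MacWilliams and N. J. A. Sloane. {\em The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{RS10} Y. Rabani and A. Shpilka. Explicit construction of a small $\e$-net for linear threshold functions. {\em SIAM J. Comput.} 39, 2010.

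\bibitem{SAKSD01} K. W. Shum, I. Aleshnikov, P. V. Kumar, H. Stichtenoth, and V. Deolalikar. A low-complexity algorithm for the construction of algebraic-geometric codes better than the Gilbert--Varshamov bound. {\em IEEE Trans. Inform. Theory} 47, 2001.

\bibitem{S71} V. M. Sidel'nikov. Weight spectrum of binary Bose--Chaudhuri--Hocquenghem codes. {\em Problems Inform. Transmission} 7, 1971.

\end{thebibliography}

\end{document}
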